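\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Finiteness of fundamental groups of projective and graded splinters}
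\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regular locus of a projective splinter in characteristic $p$ has finite fundamental group, and that the same holds at the vertex of a graded splinter. The proof rests on a positivity theorem for rational fibrations, which also yields a finiteness result for complex varieties by reduction modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the direct summand property alone forces the regular locus of a projective variety in characteristic $p$ to have finite fundamental group. Fix an algebraically closed field $k$ of characteristic $p>0$. Recall that a noetherian scheme $X$ is a \emph{splinter} if $\cO_X\to\pi_*\cO_Y$ splits for every finite surjection $\pi:Y\to X$; for varieties over $k$, one also says that $X$ is globally $+$-regular. Our starting point is the following analogue of the theorems of Xu \cite{Xu} and Braun \cite{Br} on complex log Fano varieties. It is due to Carvajal-Rojas, Schwede, and Tucker for the \'etale fundamental group, and to Vial for Nori's fundamental group scheme.

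\begin{theorem}[{\cite[Corollary 5.7]{CST}, \cite[Theorem A]{Vi}}]\label{thm:known}
If $X$ is a globally $F$-regular projective variety over $k$, then $\pi_1(X_\reg)$ is finite of order prime to $p$, and $\pi_1^N(X_\reg)$ is finite and linearly reductive.
\end{theorem}

Globally $F$-regular varieties are splinters, and the converse is raised as an open question in \cite[Remark 6.16]{BMP}. Parts of Theorem~\ref{thm:known} are known for all projective splinters: $X$ itself is simply connected \cite[Theorem A]{KV}, and the finite quotients of $\pi_1^N(X_\reg)$ are linearly reductive \cite[Theorem B]{Vi}. What has been missing is finiteness. As Vial points out, this is the only step of his proof that needs more than the splinter property, because it relies on the positivity of the $F$-signature of a cone over $X$, which is equivalent to global $F$-regularity. The geometric proof of Jovinelly, Lehmann, and Riedl \cite{JLR2} also concerns globally $F$-regular varieties, and the mixed characteristic result \cite[Theorem 7.4]{CLMST} assumes a log Fano structure whose $+$-regularity survives small perturbations. We show that no such assumption is needed over $k$.

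\begin{theorem}\label{thm:main}
Let $X$ be a projective variety over $k$ that is a splinter. Then $\pi_1(X_\reg)$ is finite of order prime to $p$, and $\pi_1^N(X_\reg)$ is finite and linearly reductive.
\end{theorem}

There is no restriction on $p$ or on the dimension. We do not assume that $K_X$ is $\mathbf{Q}$-Cartier, that $-K_X$ is big, or that $X$ has a resolution of singularities. A version for pairs is given in Corollary~\ref{cor:pairs}. We also obtain the following local statement, known before for strongly $F$-regular rings \cite[Theorem 5.1]{CST}.

\begin{theorem}\label{thm:graded}
Let $R=\bigoplus_{m\geq0}R_m$ be a finitely generated graded algebra of dimension $\geq2$ over $R_0=k$, and let $\widehat R$ be its completion at the vertex. If $R$ is a splinter, then the \'etale fundamental groups of the regular locus and of the punctured spectrum of $\widehat R$ are finite of order prime to $p$.
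\end{theorem}

Our method is global, and it does not settle the corresponding question for local splinters without a grading.

In place of the $F$-signature, we use an invariant of dominant rational maps $X\dashrightarrow Z$ with $\dim Z>0$. After a finite extension of $k(Z)$, the normalized base change $Y$ of $X$ becomes smooth over a model of $Z$ away from codimension $2$. We call the result a \emph{fibred cover} of $X$, and write $\delta$ for the degree of $K_{Y/Z}-K_X$ (Definition~\ref{def:fibred}). The main point is:

\begin{theorem}\label{thm:positive}
Every fibred cover of a projective splinter over $k$ has $\delta>0$.
\end{theorem}

This should be compared with \cite[Theorem 1.8]{JLR2}, which says that quotients of the tangent sheaf of a projective $F$-split variety have pseudoeffective determinant. For us it is essential that the inequality be strict, which fails for $F$-split varieties, and that inseparable maps be allowed.

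Since Theorem~\ref{thm:positive} asserts only that a degree is positive, it passes to characteristic $0$ without any estimate in terms of $p$. Together with \cite{JLR1}, this gives:

\begin{theorem}\label{thm:complex}
Let $X$ be a normal complex projective variety, spread out over a finitely generated subring $A\subset\mathbf{C}$. If the geometric fibres over a dense set of closed points of $\Spec(A)$ are splinters, then the topological fundamental group of $X_\reg$ is finite.
\end{theorem}

This applies to varieties of globally $F$-regular type. Schwede and Smith \cite{SS} ask whether these are log Fano, and Theorem~\ref{thm:complex} establishes the finiteness that a positive answer would imply by \cite{Br}.

\subsection*{Strategy of the proof and plan of the paper}
Fibred covers are constructed in \S\ref{sec:tools}. The proof of Theorem~\ref{thm:main} then has two independent halves. In \S\ref{sec:positive} we prove Theorem~\ref{thm:positive}. If $\delta\leq0$, the splittings of the covers of $X$ obtained from $Z$ have so few zeros that they must come from $Z$. They then define a trace compatible system of regular top forms on the covers of $Z$, which is impossible because coherent cohomology can be killed by finite covers. In \S\ref{sec:criterion} we show that an infinite tower of prime-to-$p$ quasi-\'etale covers of any normal projective variety produces a fibred cover with $\delta\leq0$. Here $Z$ is the Shafarevich quotient of the tower. The two halves are combined in \S\ref{sec:proofs}, and Theorem~\ref{thm:complex} is proved in \S\ref{sec:complex}.

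\subsection*{Notation}

\subsubsection*{Covers} Varieties are integral. An open subset is \emph{big} if its complement has codimension $\geq2$. A \emph{cover} is a finite surjective map of normal varieties. It is \emph{quasi-\'etale} if it is \'etale over a big open subset or, equivalently by purity, over the regular locus. If $X$ is normal and $K'$ is a finite extension of $k(X)$, then $X_{K'}$ is the normalization of $X$ in $K'$. The letter $q$ denotes a power of $p$.

\subsubsection*{Degrees} We pull back $\mathbf{Q}$-Weil divisors along covers without change of notation. A normal projective variety $X$ of dimension $n$ comes with a fixed ample divisor $H$. For a $\mathbf{Q}$-divisor $D$ on a cover $\pi:Y\to X$ we set $\deg D=(D\cdot H^{n-1})/\deg\pi$. This is invariant under $\mathbf{Q}$-linear equivalence and under pullback to further covers, and it is positive if $D$ is effective and nonzero.

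\subsubsection*{Pairs} Following \cite[Definition 6.1]{BMP}, a normal variety $X$ with an effective $\mathbf{Q}$-divisor $\Delta$ is \emph{globally $+$-regular} if $\cO_X\to\pi_*\cO_Y(\lfloor\pi^*\Delta\rfloor)$ splits for every cover $\pi:Y\to X$. Splinters are normal, and correspond to the case $\Delta=0$.

\section{Some tools}\label{sec:tools}

This section contains the duality formalism and the geometry of fibred covers on which both halves of the proof depend.

\subsection{Divisors of functionals}

Let $\pi:Y\to X$ be a cover, possibly inseparable, with function fields $K\subset K'$. A nonzero $K$-linear map $\sigma:K'\to K$ is a rational section of the rank one reflexive $\cO_Y$-module $\mathcal{H}om(\pi_*\cO_Y,\cO_X)$, so it has a divisor $\dv(\sigma)$ on $Y$. We write $\sigma^{1/p}(g)=\sigma(g^p)^{1/p}$. The following facts are standard; compare \cite{ST}.

\begin{lemma}\label{lem:functionals}
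In this situation:
\begin{enumerate}
\item We have $\dv(\sigma)\sim K_Y-K_X$, and $\dv(\sigma)\geq0$ if and only if $\sigma(\pi_*\cO_Y)\subset\cO_X$.
\item Every nonzero $K$-linear map $K'\to K$ has the form $\sigma(g\cdot-)$, and its divisor is $\dv(\sigma)+\dv(g)$.
\item For a field $K''\supset K'$, every $K$-linear map $\tau:K''\to K$ equals $\sigma\circ\lambda$ for a unique $K'$-linear map $\lambda:K''\to K'$. If $K''/K'$ is finite and $\tau\neq0$, then $\dv(\tau)=\dv(\sigma)+\dv(\lambda)$.
\item The formation of $\dv(\sigma)$ commutes with smooth base change on $X$, and $\dv(\sigma^{1/p})=\frac1p\dv(\sigma)$.
\item For a Weil divisor $D$ on $Y$, we have $2c_1(\pi_*\cO_Y(D))=\pi_*(2D-K_Y+K_X)$ in $\Cl(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything can be checked over a big open subset of $X$, so we may assume that $\pi$ is a finite flat map of smooth varieties. Then (1)--(4) express duality for $\pi$, its compatibility with composition and flat base change, and the fact that Frobenius multiplies divisors by $p$. For (5), we have $c_1(\pi_*\cO_Y(D))=c_1(\pi_*\cO_Y)+\pi_*D$. Taking $D=K_Y-K_X$, for which the left side is $-c_1(\pi_*\cO_Y)$, computes $2c_1(\pi_*\cO_Y)$.
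\end{proof}

The next lemma is a version for pairs of the ascent result of Krah and Vial \cite[Lemma 5.3]{KV}.

\begin{lemma}\label{lem:ascent}
Let $(X,\Delta)$ be projective and globally $+$-regular, and let $\pi:Y\to X$ be a separable cover whose ramification divisor $\dv(\Tr)$ is at most $\pi^*\Delta$. Then $Y$ is a splinter and $\deg\pi$ is prime to $p$.
\end{lemma}

\begin{proof}
Let $Y'\to Y$ be a cover. By hypothesis there is a functional $\sigma:k(Y')\to k(X)$ with $\sigma(1)=1$ and $\dv(\sigma)\geq\dv(\Tr)$. Write $\sigma=\Tr\circ\lambda$. Then $\dv(\lambda)\geq0$, so $\lambda(1)\in H^0(Y,\cO_Y)=k$ and $1=\lambda(1)\deg\pi$. Hence $p\nmid\deg\pi$, and $\lambda/\lambda(1)$ splits $Y'\to Y$.
\end{proof}

\subsection{Fibred covers}

Let $X$ be a normal projective variety of dimension $n$ with function field $K$, and fix an algebraic closure $\overline K$. For a subfield $F\subset\overline K$, let $\overline F$ be its algebraic closure in $\overline K$. Apart from formula \eqref{eq:frobenius}, this subsection is also valid in characteristic $0$.

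\begin{definition}\label{def:fibred}
A \emph{fibred cover} of $X$ consists of a subfield $F\subset\overline K$, finitely generated of transcendence degree $d\geq1$ over $k$, a smooth variety $Z$ with function field $F$, and a big open subset $Y^\circ$ of $Y=X_{KF}$, such that $F\subset KF$ is induced by a smooth surjection $f:Y^\circ\to Z$ with geometrically irreducible generic fibre. We set
\[ \delta(F)=\deg(K_Y-f^*K_Z-K_X). \]
A prime divisor of $Y$ is \emph{horizontal} if it dominates $Z$. A divisor without horizontal components is \emph{vertical}.
\end{definition}

If $F'/F$ is finite, then $Y^\circ\times_ZZ_{F'}$ is normal, irreducible, and finite over $Y^\circ$. Thus $KF'=KF\otimes_FF'$, and this fibre product is a big open subset of $X_{KF'}$. Restricting it to the regular locus of $Z_{F'}$ gives a fibred cover with field $F'$, whose projection we again call $f$. We have $\delta(F')=\delta(F)$, as the relative canonical sheaf commutes with base change. The pullback of $K_Z$ to $Z_{F^{1/q}}$ is $q$ times the canonical class, so for $Y_q=X_{KF^{1/q}}$ we get
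\begin{equation}\label{eq:frobenius}
\deg(K_{Y_q}-K_X)=\delta(F)+\frac1q\deg(f^*K_Z).
\end{equation}

\begin{lemma}\label{lem:exist}
Every finitely generated subfield $F\subset\overline K$ of positive transcendence degree over $k$ has a finite extension that is the field of a fibred cover.
\end{lemma}

\begin{proof}
After a finite extension, $KF/F$ is a regular field extension. For a prime divisor $D$ of $Y=X_{KF}$, the ring $A_D=\cO_{Y,D}\cap F$ is either $F$ or, by Abhyankar's inequality, a divisorial valuation ring of $F$. Call $D$ \emph{good} if $A_D\to\cO_{Y,D}$ is essentially smooth. By generic smoothness, all but finitely many $D$ are good. If $D$ is good, then so is every prime divisor above it after a finite extension of $F$, since normalization commutes with smooth base change.

For each of the remaining $D$, there is a finite extension of $F$ after which all prime divisors above $D$ are good. If $A_D=F$, this holds because a normal variety over $\overline F$ is smooth in codimension $1$. Otherwise it is the reduced fibre theorem: an extension of excellent discrete valuation rings that is essentially of finite type acquires ramification indices $1$ and separable residue extensions after a suitable finite normalized base change; see \cite{Ep} and \cite[Tags 09II, 09IL]{SP}. Passing to a compositum, we may assume that every $D$ is good.

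In a given normal projective model of $F$, only finitely many $D$ have image of codimension $\geq2$. Replace it by a higher model on which the corresponding $A_D$ are local rings of divisors. The rational map from $Y$ to this model is then defined and smooth, with values in the regular locus, on a big open subset $Y^\circ$. Take $Z$ to be its image.
\end{proof}

Horizontal divisors cannot become arbitrarily small under base change:

\begin{lemma}\label{lem:horizontal}
Given a fibred cover with field $F$, there is $c>0$ such that for every finite extension $F'/F$, every horizontal prime divisor of $X_{KF'}$ has degree at least $c$.
\end{lemma}

\begin{proof}
We may assume $d<n$, as otherwise there are no horizontal divisors. Let $L$ be an ample divisor on a projective model $\overline Z$ of $F$, and let $\mu:\Gamma\to Y$ be the normalized graph of $Y\dashrightarrow\overline Z$. Choose $a>0$ such that $\mu_*\cO_\Gamma(aH-L)$ is globally generated. Let $D\subset Y$ be a horizontal prime divisor with strict transform $\widetilde D$. Then $aH-L$ has a section not vanishing on $\widetilde D$. As $H$ and $L$ are nef on $\Gamma$, it follows that
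\[ a^d\,(H^{n-1}\cdot D)\ \geq\ H^{n-1-d}\cdot L^d\cdot\widetilde D\ \geq\ h, \]
where $h$ is the $H$-degree of the generic fibre $\widetilde D_F$ of $\widetilde D\to\overline Z$. Note that $H$ is ample on $\widetilde D_F$.

Let $D'\subset X_{KF'}$ be a prime divisor above $D$. Then $k(D')$ is the function field of a reduced irreducible component of $\widetilde D_F\otimes_FF'$. The $H$-degree of that component over $F$ is $[k(D'):k(D)]\,h$, and it is a positive multiple of $[F':F]$. Therefore
\[ \deg D'=\frac{[k(D'):k(D)]}{[F':F]}\deg D\ \geq\ \frac{\deg D}{h}\ \geq\ \frac{1}{a^d\,[KF:K]}.\qedhere \]
\end{proof}

The base $Z$ need not be proper, but it has the following substitute for properness.

\begin{lemma}\label{lem:multisection}
Given a fibred cover, there are a normal projective variety $W$ of dimension $d$, a big open subset $W^\circ\subset W$, and a dominant quasi-finite map $W^\circ\to Z$.
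\end{lemma}

\begin{proof}
Embed $Y$ in a projective space, and intersect it successively with $n-d$ general hypersurfaces of degree $d$. Containing a given subvariety of positive dimension imposes at least $d+1$ conditions on such a hypersurface. Since $\dim Z=d$, a general one contains no positive dimensional component of any fibre over $Z$ of the previous intersection. So the final intersection has finite fibres over $Z$ in $Y^\circ$. It also meets $Y-Y^\circ$ in dimension $\leq d-2$. Let $W$ be the normalization of one of its components, and let $W^\circ$ be the preimage of $Y^\circ$.
\end{proof}

\begin{example}
Let $X$ be the projective cone over an elliptic curve $Z$. Projection from the vertex is a fibred cover with $Y^\circ=X_\reg$ and $\delta=0$, and $\pi_1(X_\reg)$ is infinite. The fibres of $f$ are affine lines. This is typical of the difficulty in the next section: functions on $Y^\circ$ over an open subset of $Z$ need not come from $Z$, so splittings do not descend for formal reasons.
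\end{example}

\section{Rational fibrations on splinters}\label{sec:positive}

In this section we prove Theorem~\ref{thm:positive}. The contradiction will come from the theorem of Hochster and Huneke \cite{HH}, in the form given by Bhatt \cite[Theorem 1.5]{Bh}: a projective variety $W$ over $k$ admits a finite surjection $W'\to W$ that kills $H^i(W,\cO_W)$ for $i>0$. We use it as follows.

\begin{lemma}\label{lem:forms}
Fix a fibred cover with field $F$ and a finite extension $F_0/F$ in $\overline F$. Suppose that we are given sections $\xi_{F'}\in H^0(Z_{F'},\omega_{Z_{F'}})$, for all finite extensions $F'/F_0$ in $\overline F$, that are compatible with the trace maps. Then they all vanish.
\end{lemma}

\begin{proof}
Take $W$ as in Lemma~\ref{lem:multisection} and embed $k(W)$ in $\overline F$ over $F$. It suffices to treat those $F'$ that contain $k(W)$. By Zariski's main theorem, the preimage of $W^\circ$ in $W_{F'}$ is an open subset of $Z_{F'}$. It is big in $W_{F'}$, so $\xi_{F'}$ defines a global section of the reflexive sheaf $\omega_{W_{F'}}$. For $F''\supset F'$, the trace map $H^0(W_{F''},\omega)\to H^0(W_{F'},\omega)$ is dual to the pullback $H^d(W_{F'},\cO)\to H^d(W_{F''},\cO)$. As $d\geq1$, the latter is zero for a suitable $F''$. Hence $\xi_{F'}=0$.
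\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that a fibred cover of the splinter $X$ has $\delta(F)\leq0$. Let $\mathcal{S}$ be the set of $K$-linear maps $\sigma:\overline K\to K$ with $\sigma(1)=1$ whose restriction to every finite extension of $K$ has effective divisor. It is a cofiltered limit of finite dimensional affine spaces over $k$, which are nonempty since $X$ is a splinter. So $\mathcal{S}\neq\emptyset$ by linear compactness. If $\sigma,\tau\in\mathcal{S}$, then $\sigma\circ\tau^{1/p}\in\mathcal{S}$. Fix $\sigma\in\mathcal{S}$.

\smallskip
\emph{Step 1: choice of $F$.} Let $c$ be as in Lemma~\ref{lem:horizontal}. Call a finite extension $F'/F$ \emph{deep} if $\deg(K_{X_{KF'}}-K_X)<c$. For any $F'$, the field $F'^{1/q}$ is deep for $q\gg0$ by \eqref{eq:frobenius}, so deep extensions are cofinal. If $F'$ is deep, then any nonzero functional $KF'\to K$ whose divisor is effective has vertical divisor.

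Let $\overline Y=Y^\circ\times_Z\Spec(\overline F)$. The group $\cO(\overline Y)^*/\overline F^*$ is finitely generated \cite{Ro}. Replacing $F$ by a sufficiently large deep extension, we may therefore assume that
\begin{enumerate}[(a)]
\item every unit on $\overline Y$ is the product of an element of $\overline F$ and an element of $KF$;
\item the restriction $\rho=\sigma|_{KF}$ has vertical divisor.
\end{enumerate}
By Lemma~\ref{lem:functionals} (3), each $\tau\in\mathcal{S}$ determines a unique $KF$-linear map $\lambda_\tau:K\overline F\to KF$ with $\tau=\rho\circ\lambda_\tau$ on $K\overline F$. By uniqueness, $\lambda_\sigma(1)=1$.

\smallskip
\emph{Step 2: we have $\lambda_\tau(\overline F)\subset F$ for all $\tau\in\mathcal{S}$.} Let $F'$ be deep. Choose a nonzero $F$-linear map $\ell:F'\to F$, and extend it to a $KF$-linear map $KF'\to KF$. Its divisor is pulled back from $Z_{F'}$, so it is vertical. On $KF'$, write $\lambda_\sigma=\ell(h\cdot-)$. Then
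\[ \dv(h)=\dv(\sigma|_{KF'})-\dv(\rho)-\dv(\ell) \]
is vertical, so $h$ is a unit on $\overline Y$. By (a), $h=uv$ with $u\in KF$ and $v\in\overline F\cap KF'=F'$. Now $1=\lambda_\sigma(1)=u\,\ell(v)$ shows that $u\in F$. Thus $h\in F'$ and $\lambda_\sigma(F')\subset F$.

For general $\tau$, write $\tau=\sigma(r\cdot-)$ on $KF'$. It is enough to show that $r\in F'$, so we may assume $r\notin k$. For each $a\in k$, the nonzero functional $\tau-a\sigma=\sigma((r-a)\cdot-)$ on $KF'$ has effective, hence vertical, divisor. So $r-a$ is a unit on $\overline Y$ for all $a\in k$. A nonconstant function on the $\overline F$-variety $\overline Y$ omits only finitely many values. Hence $r\in\overline F\cap KF'=F'$.

\smallskip
\emph{Step 3: the divisor of $\rho$.} Put $\sigma_0=\sigma$ and $\sigma_{e+1}=\sigma\circ\sigma_e^{1/p}$. By Step 2, $\lambda_{\sigma_e}$ restricts to an $F$-linear map $\beta_e:F^{1/p^e}\to F$, which is nonzero since $\rho(\beta_e(1))=1$. For $g\in F^{1/p^{e+1}}$ we have $\sigma_e(g^p)=\sigma(\beta_e(g^p))$, and so
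\[ \sigma_{e+1}(g)=\sigma\big(\sigma(\beta_e(g^p))^{1/p}\big)=\sigma_1\big(\beta_e^{1/p}(g)\big)=\rho\big(\beta_1(\beta_e^{1/p}(g))\big). \]
These $g$ span $KF^{1/p^{e+1}}$ over $K$. The uniqueness in Lemma~\ref{lem:functionals} (3) thus gives $\beta_{e+1}=\beta_1\circ\beta_e^{1/p}$.

Define a $\mathbf{Q}$-divisor $B$ on $Z$ by $\dv(\beta_1)=(1-p^{-1})B$. By Lemma~\ref{lem:functionals}, we have $B\sim_{\mathbf{Q}}-K_Z$ and $\dv(\beta_e)=(1-p^{-e})B$. Since $\sigma_e\in\mathcal{S}$, we get
\[ \dv(\rho)+(1-p^{-e})f^*B\geq0\quad\text{for all }e. \]
In the limit, $\dv(\rho)+f^*B$ is effective. Its degree is $\delta(F)\leq0$, so $\dv(\rho)=-f^*B$.

\smallskip
\emph{Step 4: construction of forms.} Let $\lambda:\overline F\to F$ be the restriction of $\lambda_\sigma$. For every finite $F'/F$,
\[ 0\leq\dv(\sigma|_{KF'})=f^*\big(\dv(\lambda|_{F'})-B\big). \]
As $f$ is faithfully flat, $\dv(\lambda|_{F'})\geq B$ on $Z_{F'}$. Choose a nonzero rational $d$-form $\theta$ on $Z$. A multiple of $B+\dv(\theta)$ is principal. Extracting a root, we find $b\in\overline F^*$ with $\dv(b)=B+\dv(\theta)$ on $Z_{F(b)}$. For finite $F'\supset F(b)$, the formula
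\[ \xi_{F'}(g)=\lambda(g/b)\,\theta\qquad(g\in F') \]
defines a rational section of $\omega_{Z_{F'}}=\mathcal{H}om_{\cO_Z}(\cO_{Z_{F'}},\omega_Z)$. Its divisor is $\dv(\lambda|_{F'})-B\geq0$, so it is a global section. In this description the trace maps are given by restriction, so the $\xi_{F'}$ are compatible. They are nonzero because $\xi_{F'}(b)=\theta$. This contradicts Lemma~\ref{lem:forms}.
\end{proof}

\section{A criterion for finiteness of the fundamental group}\label{sec:criterion}

We now turn to the second half of the argument, in which no splitting hypothesis appears.

\begin{theorem}\label{thm:criterion}
Let $X$ be a normal projective variety over $k$. If the maximal prime-to-$p$ quotient of $\pi_1(X_\reg)$ is infinite, then some quasi-\'etale cover of $X$ has a fibred cover with $\delta\leq0$.
\end{theorem}

The idea is to descend the covers to a base that is as small as possible. On that base, Seshadri constants at the generic point grow without bound in the tower. Frobenius extensions are then spanned by functions with very few poles, and taking a determinant bounds $\delta$.

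\begin{notation}
Fix a tower $\cdots\to X_2\to X_1\to X_0=X$ of quasi-\'etale Galois covers of $X$ whose degrees are prime to $p$ and unbounded. Let $K_j\subset\overline K$ be their function fields, and put $K_\infty=\bigcup_jK_j$. Let $A\supset k$ be an algebraically closed field, and let $V\subset X\otimes_kA$ be a closed subvariety that dominates $X$, so that $K\subset A(V)$. Call $V$ \emph{small} if the compositum $A(V)K_\infty$ is finite over $A(V)$. This condition is unaffected by enlarging $A$. Let $r$ be the maximal dimension of a small subvariety, as $A$ varies. A geometric generic point is small and $X$ is not, so $0\leq r<n=\dim X$.
\end{notation}

The next lemma is a form of the Shafarevich map of Koll\'ar \cite{Ko} and Campana \cite{Ca}. We include a proof that works in characteristic $p$.

\begin{lemma}\label{lem:shafarevich}
There is a subfield $E\subset K$ of transcendence degree $n-r$ over $k$ such that $K_\infty\overline E$ is finite over $K\overline E$.
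\end{lemma}

\begin{proof}
Let $\Omega\supset\overline K$ be algebraically closed of infinite transcendence degree over $k$. Let $x_j\in X_j(\Omega)$ be given by $K_j\subset\Omega$, and put $x=x_0$. For an algebraically closed subfield $A\subset\Omega$ of finite transcendence degree over $k$, the \emph{locus} of a point over $A$ is the smallest closed subvariety defined over $A$ that contains it. Write $V_A\subset X\otimes_k\Omega$ for the locus of $x$. Every small subvariety can be realized in this way, by descending it to such a field and embedding its function field in $\Omega$ over $K$.

We claim that if $V_A$ and $V_B$ are small of dimension $r$, then $V_A=V_B$. Choose $x'\in V_B(\Omega)$ generic over $ABK$, and let $V'$ be its locus over $A$. Then $V'$ contains $V_B$, hence $x$, hence $V_A$. By the maximality of $r$, it suffices to show that $V'$ is small.

Choose $i$ with $AK_\infty=AK_i$ and $BK_\infty=BK_i$. Let $V_j$ be the locus of $x_j$ over $B$, and choose compatible lifts $x'_j\in V_j$ of $x'$. Let $C_0$ be a finitely generated extension of $A$ over which $x_i$, $x'_i$, and $V_i$ are defined, and let $j\geq i$. The group $\Aut(\Omega/C_0)$ fixes $x_j$, as $K_j\subset AK_i$. Since $V_i$ is smooth at $x_i$ and $X_j\to X_i$ is \'etale at $x_j$, the variety $V_j$ is the only component through $x_j$ of the preimage of $V_i$. So this group preserves $V_j$. As $V_j\to V_i$ is birational, $x'_j$ is the only point of $V_j$ above $x'_i$, and it is fixed as well. Thus $A(x'_j)$ lies in the perfect closure of $C_0$. Being separable over $A(x')$, it lies in $C_0$. The algebraic closure of $A(x')$ in $C_0$ is finite over $A(x')$, so $V'$ is small, as claimed.

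The resulting subvariety $V$ of dimension $r$ is invariant under $\Aut(\Omega/K)$, by its uniqueness and because $K_\infty/K$ is Galois. Its smallest field of definition $E_0\supset k$ therefore lies in the perfect closure of $K$. Since $V$ is the locus of $x$ over $\overline{E_0}$, the field $E=K\cap\overline{E_0}$ has the required properties.
\end{proof}

\begin{notation}\label{not:base}
Replace $X$ by $X_i$ for large $i$, which does not change $r$, and replace $E$ by its algebraic closure in the new field $K$. Then $K_\infty\subset KE^{\mathrm{sep}}$. By Galois theory, $K_j=K\otimes_EE_j$ for a tower of Galois extensions $E_j/E$ of degree prime to $p$. Put $d=n-r\geq1$. Choose a normal projective model $\overline T$ of $E$ with an effective very ample divisor $L$, and set $\overline T_j=\overline T_{E_j}$. We regard $H^0(\overline T_j,mL)$ as a subspace of $E_j$.

By Lemma~\ref{lem:exist}, choose a fibred cover $f:Y^\circ\to Z$ whose field $F$ is finite over $E$. We may shrink $Y^\circ$ and $Z$ so that $Y^\circ$ lies over $X_\reg$. Put $F_j=FE_j$. The cover $Y^\circ\times_ZZ_{F_j}\to Y^\circ$ is a component of the pullback of $X_j\to X$, so it is \'etale. Hence $Z_{F_j}\to Z$ is \'etale. For a small enough smooth open subset $T\subset\overline T$, the variety $T_F$ is open in $Z$ and is radicial over a finite \'etale cover of $T$. By the topological invariance of the \'etale site, all the maps $\overline T_j\to\overline T$ are \'etale over this one open subset $T$.
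\end{notation}

\begin{lemma}\label{lem:large}
Let $A\supset k$ be algebraically closed, and let $C\subset T\otimes_kA$ be an integral curve that dominates $T$. Then $A(C)E_j$ has unbounded degree over $A(C)$.
\end{lemma}

\begin{proof}
Let $M$ be the residue field of a minimal prime of $K\otimes_EA(C)$. It is generated by $K$ over $A$ and has transcendence degree $r+1$. So it is the function field of a subvariety of $X\otimes_kA$ of dimension $r+1$ that dominates $X$. Since $MK_j=ME_j$, this subvariety would be small if the degrees were bounded.
\end{proof}

The following uniform bound comes from a familiar use of Frobenius and Castelnuovo--Mumford regularity; compare \cite{Ke}.

\begin{lemma}\label{lem:generate}
There is an integer $b>0$ such that $H^0(\overline T_j,bL)$ spans $E_j$ over $E$ for all $j$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\pi:\overline T_j\to\overline T$ be the cover. By Serre vanishing, $\pi_*\mathrm{Frob}^e_*\omega_{\overline T_j}\otimes\cO((d+1)L)$ is $0$-regular for $e\gg0$, so it is globally generated. The trace of Frobenius is generically surjective. Hence the global sections of $\omega_{\overline T_j}((d+1)L)$ span its generic fibre over $E$. Let $D$ be the sum of the prime divisors of $\overline T$ outside $T$. As $\pi$ is tame and is \'etale over $T$, we have $K_{\overline T_j}\leq\pi^*(K_{\overline T}+D)$. It now suffices to choose $b$ such that $(b-d-1)L-K_{\overline T}-D$ is linearly equivalent to an effective divisor.
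\end{proof}

For complex projective manifolds with large fundamental group, Seshadri constants are unbounded in \'etale covers by a theorem of Di Cerbo and Di Cerbo \cite{DD}. We prove a version of this in our setting, and pass from ordinary powers to Frobenius powers as in \cite{MS}.

\begin{proposition}\label{prop:span}
For every $\epsilon>0$ there is $j$ such that, for all $q\gg0$, the field $E_j$ is spanned over $E_j^q$ by $H^0(\overline T_j,mL)$ for some $m\leq\epsilon q$.
\end{proposition}

\begin{proof}
Let $A=\overline E$ and $P_j=\overline T_j\otimes_kA$, and let $z_j\in P_j(A)$ be given by $E_j\subset A$. The henselian local rings at these points are all identified with one regular local ring $(\cO,\fm)$, into which each $H^0(P_j,bL)$ maps. Fix $N\geq2$, and let $I\subset\cO$ be the ideal generated by the spaces $H^0(P_j,bL)\cap\fm^N$ for all $j$. It is already generated at some finite level.

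We claim that $I$ is $\fm$-primary. If not, the common zero locus of finitely many generators contains a curve through the marked point. A branch of this curve gives a prime $\mathfrak{p}\supset I$ of $\cO$, which defines compatible integral curves $C_j\subset P_j$ through $z_j$ for all $j$. The restriction map $H^0(P_j,bL)\to A(C_j)$ kills every section lying in $\fm^N$, so its rank is at most $\dim_A\cO/\fm^N$. The curve $C_0$ dominates $\overline T$ because it contains $z_0$. By Lemma~\ref{lem:generate}, the image of the restriction map spans $A(C_j)=A(C_0)E_j$ over $A(C_0)$. Thus $[A(C_j):A(C_0)]\leq\dim_A\cO/\fm^N$ for all $j$, contrary to Lemma~\ref{lem:large}.

Hence, for some $j$, the point $z_j$ is isolated in the base locus of $H^0(P_j,bL)\cap\fm^N$. Let $G$ be the exceptional divisor of the blowup of $P_j$ at $z_j$. Then $bL-NG$ is nef. As $L$ is ample on $P_j$, the divisor $bL-(N-1)G$ is ample. By Serre vanishing, the map
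\[ H^0(P_j,tbL)\to\cO/\fm^{t(N-1)} \]
is surjective for $t\gg0$. Take $q\gg0$ and $t=\lceil dq/(N-1)\rceil$, so that $\fm^{t(N-1)}\subset\fm^{[q]}$. The ideal $\fm$ is generated by the elements $g\otimes1-1\otimes g$ with $g\in E_j$, so $\cO/\fm^{[q]}=E_j\otimes_{E_j^q}A$. Therefore $H^0(\overline T_j,tbL)$ spans $E_j$ over $E_j^q$. If $N$ was chosen with $bd/(N-1)<\epsilon$, then $tb\leq\epsilon q$ for $q\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We show that the fibred cover in Notation~\ref{not:base} has $\delta(F)\leq0$. Let $M$ be the pullback of $L$ under $X\dashrightarrow\overline T$, which is defined on a big open subset. Choose a basis $a_1,\dots,a_s$ of $F$ over $E$, and an effective divisor $M'$ on $Y$ with $\dv(a_l)+M'\geq0$ for all $l$.

Given $\epsilon>0$, take $j$, $q$, and $m$ as in Proposition~\ref{prop:span}. Let $Y'$ be the normalization of $X$ in $KF_j^{1/q}$, and let $\psi:Y'\to X_j$ be the natural cover. The functions $(a_lg)^{1/q}$ with $g\in H^0(\overline T_j,mL)$ span $F_j^{1/q}$ over $E_j$, so they span $k(Y')$ over $K_j$. They are sections of $\cO_{Y'}(D)$, where $D$ is the round down on $Y'$ of $(mM+M')/q$. Thus $\psi_*\cO_{Y'}(D)$ is generically generated by global sections, and its determinant is effective. Since $X_j\to X$ is quasi-\'etale, Lemma~\ref{lem:functionals} (5) gives
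\[ \deg(K_{Y'}-K_X)\leq2\deg D\leq2\epsilon\deg M+\frac2q\deg M'. \]
As $q\to\infty$ with $j$ fixed, the left side tends to $\delta(F_j)=\delta(F)$ by \eqref{eq:frobenius}. So $\delta(F)\leq2\epsilon\deg M$ for every $\epsilon>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:graded}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ascent}, every quasi-\'etale cover of $X$ is a splinter and has degree prime to $p$. If $\pi_1(X_\reg)$ were infinite, Theorem~\ref{thm:criterion} would contradict Theorem~\ref{thm:positive}. This proves the first assertion.

Next we check that $\Cl(X')$ is finitely generated for every projective splinter $X'$. The class group of a normal projective variety over $k$ is an extension of a finitely generated group by the $k$-points of an abelian variety; see \cite[Chapter IV]{La1} and \cite[Chapter 6]{La2}. By Kummer theory and the first assertion, the prime-to-$p$ torsion of $\Cl(X')$ is finite. So this abelian variety is zero.

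A finite quotient $G$ of $\pi_1^N(X_\reg)$ corresponds to a $G$-torsor $V\to X_\reg$ with $H^0(V,\cO_V)=k$, and $G$ is linearly reductive by \cite[Theorem B]{Vi}. In particular, its identity component $G^0$ is diagonalizable. The quotient $V/G^0$ is a smooth big open subset of one of the finitely many quasi-\'etale covers $X'$ of $X$. Over it, $\cO_V$ is a direct sum of line bundles indexed by the characters of $G^0$. Since $H^0(V,\cO_V)=k$, this embeds the character group in the torsion subgroup of $\Cl(X')$. Hence the order of $G$ is bounded, which proves the second assertion.
\end{proof}

The orbifold fundamental group of a pair is finite as well:

\begin{corollary}\label{cor:pairs}
Let $(X,\Delta)$ be projective and globally $+$-regular, with $\Delta=\sum_i(1-\frac1{m_i})D_i$. There are only finitely many Galois covers of $X$ that are \'etale over $X_\reg-\bigcup_iD_i$ and tamely ramified along each $D_i$ with index dividing $m_i$. Their degrees are prime to $p$.
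\end{corollary}

\begin{proof}
By Abhyankar's lemma, this class of covers is closed under composita. So it contains a cover $Y$ whose ramification indices are all maximal, and the compositum of any other with $Y$ is quasi-\'etale over $Y$. Now apply Lemma~\ref{lem:ascent} and Theorem~\ref{thm:main}.
\end{proof}

Let $R$ be as in Theorem~\ref{thm:graded}. Rescaling the grading, we may assume that $\mathrm{Frac}(R)$ contains a homogeneous element $t$ of degree $1$. We first check that the covers in question are graded.

\begin{lemma}\label{lem:grading}
Let $\widehat S$ be the normalization of $\widehat R$ in a Galois extension of degree $N$, and assume that it is \'etale over the regular locus. Then $\widehat S$ is canonically the completion of a normal domain $S=\bigoplus_{w\in\frac1N\mathbf{Z}_{\geq0}}S_w$ with $S_0=k$ that is a finite, quasi-\'etale, graded extension of $R$. The Galois group preserves the grading.
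\end{lemma}

\begin{proof}
The grading defines a ring map $\alpha:\widehat R\to\widehat R[[u]]$, acting on $R_m$ by $(1+u)^m$. For each $l$, it induces an automorphism of $\widehat R[u]/(u^l)$ that is the identity modulo $u$. This lifts uniquely to the \'etale cover of the regular locus, and hence to $\widehat S[u]/(u^l)$ by normality. By uniqueness, the resulting map $\alpha:\widehat S\to\widehat S[[u]]$ is an action of the formal multiplicative group that commutes with the Galois group.

Each quotient $\widehat S/R_{\geq l}\widehat S$ is a finite dimensional representation of $\mu_{p^\infty}$, so it is a sum of weight spaces. In the limit, $\widehat S=\prod_{w\in\mathbf{Z}_p}S_w$, where $\alpha$ acts on $S_w$ by $(1+u)^w$. The norm of a nonzero element of $S_w$ is a nonzero element of $\widehat R$ of weight $Nw$, so $Nw\in\mathbf{Z}_{\geq0}$. Finitely many weight vectors generate $\widehat S$ over $\widehat R$, and they also generate $S=\bigoplus_wS_w$ over $R$. Thus $S$ is finite over $R$ with completion $\widehat S$, and $S_0=k$. Normality and quasi-\'etaleness of graded rings can be checked after completing at the vertex.
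\end{proof}

We recall the description of a normal graded ring from \cite{De}. A prime divisor $Q$ of $X=\Proj(R)$ corresponds to a homogeneous prime of height one, whose normalized valuation $v_Q$ restricts to $m_Q\operatorname{ord}_Q$ on $k(X)$ for some integer $m_Q\geq1$. We have $m_Q=1$ for almost all $Q$, and $D_R=\sum_Q(v_Q(t)/m_Q)\,Q$ is an ample $\mathbf{Q}$-divisor.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By normality, it suffices to treat the regular locus. Let $S$ be as in Lemma~\ref{lem:grading}, and put $X_S=\Proj(S)$.

We first show that $X_S$ is a splinter and $p\nmid N$. Given a cover $Y\to X_S$, let $C=\bigoplus_jH^0(Y,\cO(jm))$ for $m$ sufficiently divisible. This is a finite extension of the Veronese subring $S^{(m)}$. A suitable quotient $S'$ of $S\otimes_{S^{(m)}}C$ by a minimal prime is a graded domain, finite over $R$, that contains both $S$ and $C$. Choose a splitting $\sigma:S'\to R$, which we may take to be homogeneous of degree $0$. As $\Hom_R(S,R)=S\cdot\Tr$, we have $\sigma=\Tr\circ\lambda$ with $\lambda:S'\to S$ an $S$-linear map of degree $0$. Then $\lambda(1)\in k$ and $N\lambda(1)=1$. So $p\nmid N$, and $N\lambda$ restricts to a graded splitting $C\to S^{(m)}$, which splits $Y\to X_S$.

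Let $P$ be a prime divisor of $X_S$ above $Q$, with ramification index $e$. Since $R\subset S$ is quasi-\'etale, $v_P$ extends $v_Q$, and so
\begin{equation}\label{eq:indices}
m_P\,e=m_Q.
\end{equation}
Suppose that there is a tower of such rings $S$ of unbounded degree over $R$. The covers $X_S\to X$ are Galois of degree prime to $p$, and their ramification indices stabilize by \eqref{eq:indices}. So the tower of the $X_S$ is eventually quasi-\'etale. By Theorem~\ref{thm:main}, it is eventually constant, say equal to $X'$.

Let $s\in\mathrm{Frac}(S)$ be homogeneous of the least positive degree $1/\nu$. The degree of $S$ over $R$ is $\nu\,[k(X'):k(X)]$, so $\nu$ is unbounded. Put $D_S=\sum_P(v_P(s)/m_P)\,P$. Since $s^\nu/t\in k(X')$, formula \eqref{eq:indices} shows that $\nu D_S-D_R$ is principal on $X'$. It also shows that $MD_S$ is integral, where $M$ is the least common multiple of the $m_Q$. For a fixed ample divisor $H'$ on $X'$, the fixed positive number $MD_R\cdot H'^{\dim X'-1}$ is therefore an integer multiple of $\nu$. This is a contradiction.
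\end{proof}

\section{An application in characteristic $0$}\label{sec:complex}

We end by transporting Theorem~\ref{thm:positive} to complex varieties, where it becomes a statement about the tangent sheaf.

\begin{proposition}\label{prop:tangent}
Let $X$ be as in Theorem~\ref{thm:complex}, of positive dimension. Then all Harder--Narasimhan slopes of $T_X$ with respect to any ample divisor $H$ are positive.
\end{proposition}

\begin{proof}
Suppose not, and let $\mathcal{F}\subsetneq T_X$ be the part of the Harder--Narasimhan filtration with positive slopes, so that $\deg(T_X/\mathcal{F})\leq0$. For slope reasons $\mathcal{F}$ is closed under the Lie bracket. If it is nonzero, then it is ample on a general complete intersection curve of large degree. Its general leaves are then algebraic, by the theorem of Bogomolov and McQuillan \cite{BM} in the form \cite[Theorem 1]{KST}. In either case, $\mathcal{F}$ consists of the derivations that kill a subfield $E\subset K$ of positive transcendence degree.

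Choose a fibred cover $f:Y^\circ\to Z$ whose field $F$ is finite over $E$. We claim that $T_{Y^\circ/Z}$ agrees with the pullback of $\mathcal{F}$ in codimension $1$. It maps to that pullback and agrees with it generically, so we must show that local sections of $\mathcal{F}$ lift to $Y$. Let $O$ be the local ring of a prime divisor of $X$, and let $O'$ be the integral closure of $O\cap E$ in $F$. A derivation of $O$ that kills $E$ also kills $F$, so it preserves the finite $O$-algebra $O[O']\subset KF$. By \cite{Se}, it preserves the normalization of this algebra. This proves the claim, and hence $\delta(F)=\deg(T_X/\mathcal{F})\leq0$.

After enlarging $A$, which preserves the hypothesis, we can spread out $H$, the cover $Y\to X$, the map $f:Y^\circ\to Z$, and a divisor representing $K_Y-f^*K_Z-K_X$. The equality $k(Y)=KF$ says that $Y^\circ\to X\times Z$ is an immersion on a dense open subset. This condition, the other conditions in Definition~\ref{def:fibred}, and the value of $\delta$ all persist in the geometric fibres over a dense open subset of $\Spec(A)$. One of these fibres of $X$ is a splinter in positive characteristic, contrary to Theorem~\ref{thm:positive}.
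\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Jovinelly, Lehmann, and Riedl \cite{JLR1} prove that if the tangent sheaf of a normal complex projective variety has positive minimal slope with respect to a complete intersection curve class, then the smooth locus contains a $1$-free curve, possibly of positive genus, and has finite topological fundamental group. This applies to $X$ by Proposition~\ref{prop:tangent}.
\end{proof}

\begin{thebibliography}{CLMST}

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem[BMP+]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

\bibitem[BM]{BM} F.~Bogomolov, M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Springer, 2016.

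\bibitem[Br]{Br} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem[CLMST]{CLMST} H.~Cai, S.~Lee, L.~Ma, K.~Schwede, K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem[Ca]{Ca} F.~Campana, \emph{Remarques sur le rev\^etement universel des vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Soc. Math. France \textbf{122} (1994), 255--284.

\bibitem[CST]{CST} J.~Carvajal-Rojas, K.~Schwede, K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 993--1016.

\bibitem[De]{De} M.~Demazure, \emph{Anneaux gradu\'es normaux}, in Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours \textbf{37}, Hermann, 1988.

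\bibitem[DD]{DD} G.~Di Cerbo, L.~F.~Di Cerbo, \emph{On Seshadri constants of varieties with large fundamental group}, arXiv:1411.1033.

\bibitem[Ep]{Ep} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. \textbf{19} (1973), 235--249.

\bibitem[HH]{HH} M.~Hochster, C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem[JLR1]{JLR1} E.~Jovinelly, B.~Lehmann, E.~Riedl, \emph{Free curves and fundamental groups}, arXiv:2510.27031.

\bibitem[JLR2]{JLR2} E.~Jovinelly, B.~Lehmann, E.~Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

\bibitem[KST]{KST} S.~Kebekus, L.~Sol\'a Conde, M.~Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. \textbf{16} (2007), 65--81.

\bibitem[Ke]{Ke} D.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. \textbf{130} (2008), 1327--1336.

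\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[KV]{KV} J.~Krah, C.~Vial, \emph{On proper splinters in positive characteristic}, 2025.

\bibitem[La1]{La1} S.~Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem[La2]{La2} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[MS]{MS} M.~Musta\c{t}\u{a}, K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. \textbf{43} (1957), 25--50.

\bibitem[SS]{SS} K.~Schwede, K.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[ST]{ST} K.~Schwede, K.~Tucker, \emph{On the behavior of test ideals under finite morphisms}, J. Algebraic Geom. \textbf{23} (2014), 399--443.

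\bibitem[Se]{Se} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem[SP]{SP} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Vi]{Vi} C.~Vial, \emph{Fundamental group schemes of globally $F$-regular varieties}, arXiv:2607.26785.

\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}
\end{document}
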